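\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{A short proof of the existence criterion for singular traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Sukochev and Zanin determined which symmetrically normed operator ideals carry a singular trace. They also found when such a trace can be chosen to respect, or to violate, Hardy-Littlewood majorization. We give a short proof of their theorem which uses only the Hahn-Banach theorem and elementary properties of singular values. All three kinds of traces come from one construction, applied either to the norm of the ideal or to a quotient seminorm.
\end{abstract}

\maketitle

\section{Introduction}

The first singular traces were found by Dixmier \cite{Dixmier}, who took generalised limits of the normalised sums $\psi(n)^{-1}\sum_{k\leq n}s_k(A)$ of singular values. His traces are defined on Marcinkiewicz ideals, and they are fully symmetric, that is, monotone for Hardy-Littlewood majorization. Existence of traces on particular classes of ideals was studied further in \cite{Varga,DPSS}. Kalton and Sukochev \cite{KScan} then showed that some Marcinkiewicz ideals also carry traces which are not fully symmetric. These results lead to the following problem.

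\begin{quest}\label{question} When does a symmetrically normed ideal carry a nonzero singular trace? When can this trace be taken fully symmetric, and when can it be taken not fully symmetric?
\end{quest}

Sukochev and Zanin gave the answer below \cite[Theorem 5]{SZ}. As in their paper, traces are positive and ideals are complete. The definitions are recalled in Section \ref{prelim}.

\begin{thm}\label{main} For a symmetrically normed ideal $\E,$ consider four statements.
\begin{enumerate}
\item $\E$ carries a nonzero singular trace.
\item $\E$ carries a nonzero singular trace which is fully symmetric.
\item $\E$ carries a nonzero singular trace which is not fully symmetric.
\item $\E$ is not the trace class $\mathcal{L}_1,$ and some $A\in\E$ satisfies
$$\pi(A):=\lim_{m\to\infty}\frac1m\|A^{\oplus m}\|_{\E}>0.$$
\end{enumerate}
Then the following assertions hold.
\begin{enumerate}[(i)]
\item We always have $(1)\Leftrightarrow(4).$
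\item If $\E$ is fully symmetric, then $(1)\Leftrightarrow(2)\Leftrightarrow(4).$
\item If $\E$ is fully symmetric and has a Fatou norm, then all four statements are equivalent.
\end{enumerate}
\end{thm}

The proof in \cite{SZ} constructs functionals on function spaces and transfers them to sequences and then to operators. It depends on the uniform submajorization theorem of Kalton and Sukochev \cite{KS} and on the Figiel-Kalton theorem \cite{FK}. Part (iii) also takes a long chain of estimates for averaging operators, which develops the method of \cite{SZorb,KSZ}. For book accounts of the subject, see \cite[Chapter 4]{LSZ} and the second edition \cite{LSZ2}, which is based on Pietsch's dyadic description of traces.

The proof given here uses none of these tools and stays inside the ideal. Its starting point is the identity
$$\pi(A+B)=\pi(A\oplus B),\quad 0\leq A,B\in\E.$$
This identity and a cancellation argument produce a trace from any symmetric seminorm (Theorem \ref{existence}). Applied to the norm, the construction gives (i) and (ii) at once. For (iii), we apply it to the distance from the ideal generated by an operator $Y$ with lacunary eigenvalues. The resulting trace vanishes at $Y,$ but not at a certain positive operator majorized by $Y$ (Theorem \ref{not fs}).

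Several ingredients have earlier sources. The functional $\pi$ was studied on function spaces in \cite{SZorb}, which also treats its behaviour on sums, and \cite{SZ} already obtains traces from the Hahn-Banach theorem, with other sublinear functionals. The two inequalities behind the identity above are standard in matrix analysis \cite[Section IV.2]{Bhatia}. The cancellation argument is of the kind used for Tarski's theorem on invariant measures \cite{Wagon} and for states on ordered groups \cite{GH}. The Fatou norm serves to pass to finite pieces, as it does in \cite{KSZ,SZ}. To our knowledge, the idea of violating full symmetry by a functional which annihilates a smaller symmetric subspace goes back to \cite{KScan}. We do not treat the extension of Theorem \ref{main} to semifinite von Neumann algebras, which is also given in \cite{SZ}.

\section{Definitions and preliminaries}\label{prelim}

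Let $H$ be a separable infinite-dimensional complex Hilbert space and let $\|\cdot\|_{\infty}$ be the operator norm. The singular values of a compact operator $X$ are
$$s_n(X)=\inf\{\|X-F\|_{\infty}:\ {\rm rank}(F)<n\},\quad n\geq1.$$
We use the following elementary facts (see \cite[Chapter II]{GK}). The sequences $s(X^*X)$ and $s(XX^*)$ coincide. If $0\leq A\leq B,$ then $s(A)\leq s(B).$ We have
\begin{equation}\label{fan}
s_{2n}(X+W)\leq s_n(X)+s_n(W).
\end{equation}
Finally, by the Schmidt decomposition, $s(X)\leq s(X')$ if and only if $X=SX'T$ for some contractions $S,T.$

We write $1_r$ for the identity on $\mathbb{C}^r$ and $X^{\oplus m}$ for the direct sum of $m$ copies of $X.$ Direct sums are regarded as operators on $H,$ by means of an isometric embedding of the underlying space into $H.$ Their singular values do not depend on the embedding.

Hardy-Littlewood majorization $X\prec\prec X'$ means that $\sum_{k\leq n}s_k(X)\leq\sum_{k\leq n}s_k(X')$ for all $n.$ Clearly,
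\begin{equation}\label{flat}
u1_r\prec\prec v1_t\quad\mbox{whenever}\quad 0\leq u\leq v\mbox{ and }ur\leq vt.
\end{equation}
Majorization is preserved by finite and countable direct sums, because
$$\sum_{k\leq n}s_k\Big(\bigoplus_iX_i\Big)=\sup\Big\{\sum_i\sum_{k\leq n_i}s_k(X_i):\ \sum_in_i=n\Big\}.$$

Let $\E$ be a nonzero two-sided ideal of $B(H)$ consisting of compact operators, and let $\E_+$ be its positive cone. A seminorm $\rho$ on $\E$ is \emph{symmetric} if $s(X)\leq s(X')$ implies $\rho(X)\leq\rho(X').$ Equivalently, $\rho(SXT)\leq\rho(X)$ for all contractions $S,T.$ The seminorm is \emph{fully symmetric} if $\rho(X)\leq\rho(X')$ for all $X\prec\prec X'$ in $\E.$

From now on, $\E$ is \emph{symmetrically normed}, that is, complete in a symmetric norm $\|\cdot\|_{\E}.$ The ideal is \emph{fully symmetric} if its norm is fully symmetric and $X\prec\prec X'\in\E$ implies $X\in\E.$ The norm is a \emph{Fatou norm} if the unit ball is closed under strong operator convergence. For a rank one projection $P,$ symmetry and the Schmidt decomposition give $\mathcal{L}_1\subset\E$ and
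\begin{equation}\label{embed}
\|P\|_{\E}\|X\|_{\infty}\leq\|X\|_{\E}\leq\|P\|_{\E}\sum_{k\geq1}s_k(X),\quad X\in\E.
\end{equation}

A \emph{trace} is a positive linear functional $\varphi$ on $\E$ which is invariant under unitary conjugation. It is \emph{singular} if it vanishes on operators of finite rank. It is \emph{fully symmetric} if $\varphi(A)\leq\varphi(B)$ for all $A\prec\prec B$ in $\E_+.$

If $\rho$ is a symmetric seminorm, then the sequence $m\mapsto\rho(X^{\oplus m})$ is subadditive. Hence, we may set
$$\pi_{\rho}(X)=\lim_{m\to\infty}\frac1m\rho(X^{\oplus m})=\inf_{m\geq1}\frac1m\rho(X^{\oplus m}),\quad X\in\E.$$
Since $X\mapsto X^{\oplus m}$ is linear, $\pi_{\rho}$ is a seminorm. It is symmetric, and it is fully symmetric if $\rho$ is. Moreover, $\pi_{\rho}\leq\rho$ and $\pi_{\rho}(X^{\oplus m})=m\pi_{\rho}(X).$ When $\rho=\|\cdot\|_{\E},$ we write $\pi$ for $\pi_{\rho}.$

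\section{Existence of traces and of fully symmetric traces}\label{exist section}

This section contains the construction of traces, Theorem \ref{existence}. Throughout, $\rho$ is a symmetric seminorm on $\E.$

\begin{lem}\label{sum} If $A,B\in\E_+,$ then $\pi_{\rho}(A+B)=\pi_{\rho}(A\oplus B).$
\end{lem}
\begin{proof} Since $(A+B)^{\oplus2}=(A\oplus B)+(B\oplus A),$ we have $2\pi_{\rho}(A+B)\leq2\pi_{\rho}(A\oplus B).$ For the reverse inequality, set
$$R=\begin{pmatrix}A^{1/2}&B^{1/2}\\0&0\end{pmatrix},\quad U=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Then $RR^*=(A+B)\oplus0$ and $A\oplus B=\frac12(R^*R+UR^*RU).$ Therefore,
$$\pi_{\rho}(A\oplus B)\leq\pi_{\rho}(R^*R)=\pi_{\rho}(RR^*)=\pi_{\rho}(A+B).$$
\end{proof}

\begin{thm}\label{existence} For every $A\in\E_+,$ there is a trace $\varphi$ on $\E$ such that $\varphi(A)=\pi_{\rho}(A)$ and $\varphi\leq\rho$ on $\E_+.$ If $\rho$ is fully symmetric, then $\varphi$ can be taken fully symmetric.
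\end{thm}
\begin{proof} For $B,B'\in\E_+,$ write $B\preceq B'$ if
$$\pi_{\rho}(B+C)\leq\pi_{\rho}(B'+C)\quad\mbox{for all }C\in\E_+.$$
By Lemma \ref{sum}, this is the same as $\pi_{\rho}(B\oplus C)\leq\pi_{\rho}(B'\oplus C)$ for all $C\in\E_+.$ So $B\preceq B'$ holds whenever $s(B)\leq s(B').$ If $\rho$ is fully symmetric, it holds whenever $B\prec\prec B'.$

The relation $\preceq$ is transitive. It is preserved by multiplication by positive scalars and by adding an element of $\E_+$ to both sides. Hence, $\mathcal{K}=\{B-B':\ B\preceq B'\}$ is a convex cone, and
$$p(X)=\inf_{K\in\mathcal{K}}\pi_{\rho}(X-K)$$
is a sublinear functional on the self-adjoint part of $\E.$ We have $0\leq p\leq\pi_{\rho},$ and $p=0$ on $\mathcal{K}.$

We claim that $p(A)=\pi_{\rho}(A).$ Let $B\preceq B'$ and $D=A-(B-B').$ For every integer $k\geq0,$
$$\pi_{\rho}(B'+(k+1)A)=\pi_{\rho}(D+B+kA)\leq\pi_{\rho}(D)+\pi_{\rho}(B'+kA).$$
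By induction,
$$n\pi_{\rho}(A)\leq\pi_{\rho}(B'+nA)\leq n\pi_{\rho}(D)+\pi_{\rho}(B'),\quad n\geq1.$$
Dividing by $n$ and letting $n\to\infty$ gives $\pi_{\rho}(A)\leq\pi_{\rho}(D),$ which proves the claim.

By the Hahn-Banach theorem, there is a real linear functional $\varphi\leq p$ with $\varphi(A)=p(A)=\pi_{\rho}(A).$ Extend it to $\E$ by complex linearity. Since $p=0$ on $\mathcal{K},$ we have $\varphi(B)\leq\varphi(B')$ whenever $B\preceq B'.$ By the first paragraph, $\varphi$ is positive and unitarily invariant, and it is fully symmetric if $\rho$ is.
\end{proof}

\begin{lem}\label{singular} If $\E\neq\mathcal{L}_1,$ then every trace on $\E$ is singular and $\pi$ vanishes on operators of finite rank.
\end{lem}
\begin{proof} Choose $A\in\E_+\setminus\mathcal{L}_1$ and a rank one projection $P.$ Every trace $\varphi$ satisfies $\varphi(P)\sum_{k\leq n}s_k(A)\leq\varphi(A)$ for all $n,$ so $\varphi(P)=0.$ By Theorem \ref{existence}, $\pi(P)=0$ as well. Rank one projections span the operators of finite rank.
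\end{proof}

\section{Existence of traces which are not fully symmetric}\label{not fs section}

The goal of this section is Theorem \ref{not fs}. We assume here that $\E\neq\mathcal{L}_1$ is a fully symmetric ideal with a Fatou norm, and that $\pi\neq0.$ The first step is to split the eigenvalues of an operator into pieces of lacunary sizes, while keeping $\pi$ positive.

\begin{lem}\label{lacunary} There are numbers $y_j>0$ and integers $r_j\geq1,$ $q_j\geq2$ $(j\geq1),$ with
\begin{equation}\label{gap}
q_j\to\infty,\qquad y_{j+1}\leq q_j^{-2}y_j,
\end{equation}
such that the operators
$$Y=\bigoplus_{j\geq1}y_j1_{r_j},\qquad Z=\bigoplus_{j\geq1}\frac{y_j}{q_j}1_{q_jr_j}$$
belong to $\E$ and satisfy $Z\prec\prec Y$ and $\pi(Z)\geq1.$
\end{lem}
\begin{proof} Choose a diagonal operator $A={\rm diag}(a_k)\in\E_+$ with $a_k\downarrow0$ and $\pi(A)>1.$ For $I\subset\mathbb{N},$ let $A_I={\rm diag}(a_k\chi_I(k)).$ By Lemma \ref{singular}, all the $a_k$ are nonzero and
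$$\frac1m\|A_{[n,\infty)}^{\oplus m}\|_{\E}\geq\pi(A_{[n,\infty)})=\pi(A)>1,\quad m,n\geq1.$$
Since the norm is a Fatou norm, the left hand side remains greater than $1$ when $[n,\infty)$ is replaced with a long enough finite interval $[n,n'].$ We can therefore choose, one after another, disjoint finite intervals $I_2,I_3,\dots$ such that
\begin{equation}\label{blocks}
q^{-4}\|A_{I_q}^{\oplus q^4}\|_{\E}>1,\qquad\max_{k\in I_{q+1}}a_k\leq q^{-4}\min_{k\in I_q}a_k,\qquad q\geq2.
\end{equation}

For $k\in I_q,$ let $b_k$ be the integer power of $q^2$ with $q^{-2}a_k<b_k\leq a_k,$ and let $n_k=\lceil a_k/b_k\rceil.$ Thus, $a_k\leq n_kb_k\leq2a_k.$ Set
$$Y=\bigoplus_{q\geq2}\bigoplus_{k\in I_q}b_k1_{n_k},\qquad Z=\bigoplus_{q\geq2}\bigoplus_{k\in I_q}\frac{b_k}{q}1_{qn_k}.$$
Applying \eqref{flat} to each summand gives $Z\prec\prec Y\prec\prec2A.$ In particular, $Y,Z\in\E.$ Again by \eqref{flat},
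$$q^{-4}a_k1_{q^4}\prec\prec q^{-2}b_k1_{q^2n_k},\quad k\in I_q.$$
Taking the direct sum over $k\in I_q,$ we obtain $q^{-4}A_{I_q}^{\oplus q^4}\prec\prec q^{-1}Z^{\oplus q}.$ By \eqref{blocks}, $q^{-1}\|Z^{\oplus q}\|_{\E}>1$ for every $q\geq2,$ and so $\pi(Z)\geq1.$

It remains to collect equal eigenvalues. Let $y_1>y_2>\cdots$ be the distinct values of the $b_k,$ and let $r_j$ be the multiplicity of $y_j$ in $Y.$ If $k\in I_q$ and $l\in I_{q+1},$ then $b_l\leq q^{-4}a_k<q^{-2}b_k.$ Hence, each $y_j$ comes from just one interval $I_q,$ and we set $q_j=q.$ Distinct values from the same $I_q$ also differ by a factor of at least $q^2.$ Since every $I_q$ is finite, \eqref{gap} follows.
\end{proof}

\begin{thm}\label{not fs} Let $Y$ and $Z$ be as in Lemma \ref{lacunary}. There is a trace $\varphi$ on $\E$ with $\varphi(Y)=0$ and $\varphi(Z)\geq1/4.$ In particular, $\varphi$ is not fully symmetric.
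\end{thm}
\begin{proof} Let $\mathcal{J}\subset\E$ be the ideal of all finite sums $\sum_iS_iYT_i$ with $S_i,T_i\in B(H).$ Set
$$\rho(X)=\inf_{W\in\mathcal{J}}\pi(X-W),\quad X\in\E.$$
This is a seminorm with $\rho(Y)=0,$ and it is symmetric because $\mathcal{J}$ is an ideal. By Theorem \ref{existence}, it suffices to show that $\pi_{\rho}(Z)\geq1/4.$

Put $z_j=y_j/q_j,$ $R_j=\sum_{i\leq j}r_i$ and $N_j=\sum_{i\leq j}q_ir_i.$ By \eqref{gap}, the sequence $z_j$ decreases, $y_{j+1}/z_j\to0$ and $R_j/N_j\to0.$ Note that
\begin{equation}\label{steps}
s_n(Z^{\oplus m})=z_j\quad\mbox{for }mN_{j-1}<n\leq mN_j.
\end{equation}

Fix $m\geq1$ and $W=\sum_{i=1}^LS_iYT_i\in\mathcal{J}.$ In the operator norm, $Y$ is within $y_{j+1}$ of an operator of rank $R_j.$ So $W$ is within $y_{j+1}\sum_i\|S_i\|_{\infty}\|T_i\|_{\infty}$ of an operator of rank at most $LR_j.$ It follows that $s_{N_j}(W)\leq z_j/2$ for all large $j.$ For such $j$ and for $mN_{j-1}<n\leq mN_j,$ we infer from \eqref{fan} and \eqref{steps} that
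\begin{align*}
s_n(Z^{\oplus2m}-W)&\geq s_{mN_j}(Z^{\oplus2m}-W)\\
&\geq s_{2mN_j}(Z^{\oplus2m})-s_{mN_j}(W)\geq\frac{z_j}2=\frac12s_n(Z^{\oplus m}).
\end{align*}
This inequality holds for all but finitely many $n.$ By Lemma \ref{singular}, deleting finitely many eigenvalues of $Z^{\oplus m}$ does not change $\pi(Z^{\oplus m}).$ Therefore,
$$\pi(Z^{\oplus2m}-W)\geq\frac12\pi(Z^{\oplus m})\geq\frac m2.$$
Taking the infimum over $W$ gives $\rho(Z^{\oplus2m})\geq m/2$ for every $m.$ Hence, $\pi_{\rho}(Z)\geq1/4.$
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof} Each of $(2)$ and $(3)$ contains $(1),$ so it is enough to prove the implications below.

$(1)\Rightarrow(4).$ Let $\varphi$ be a nonzero singular trace. There is a constant $c$ such that $\varphi(A)\leq c\|A\|_{\E}$ for all $A\in\E_+.$ Otherwise, we could find $A_n\in\E_+$ with $\|A_n\|_{\E}\leq2^{-n}$ and $\varphi(A_n)\geq n.$ The series $\sum_nA_n$ would converge in $\E$ and, by \eqref{embed}, in the operator norm. Its sum would dominate every $A_n,$ contradicting the positivity of $\varphi.$

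Fix $A\in\E_+$ with $\varphi(A)>0.$ Since unitaries span $B(H),$ we have $\varphi(XT)=\varphi(TX)$ for $X\in\E$ and $T\in B(H).$ Writing $A^{\oplus m}=\sum_{i=1}^mV_iAV_i^*$ with isometries $V_i,$ we get
$$m\varphi(A)=\varphi(A^{\oplus m})\leq c\|A^{\oplus m}\|_{\E}.$$
Thus, $\pi(A)>0.$ Removing the $n$ largest eigenvalues of $A$ does not change $\varphi(A),$ so \eqref{embed} gives
$$0<\varphi(A)\leq c\|P\|_{\E}\sum_{k>n}s_k(A),\quad n\geq1.$$
Hence, $A\notin\mathcal{L}_1$ and $\E\neq\mathcal{L}_1.$

$(4)\Rightarrow(1),$ and $(4)\Rightarrow(2)$ for fully symmetric $\E.$ Let $\pi(A)>0.$ Theorem \ref{existence}, applied to $|A|$ and $\rho=\|\cdot\|_{\E},$ gives a trace $\varphi$ with $\varphi(|A|)=\pi(A)>0.$ It is fully symmetric if $\E$ is, and it is singular by Lemma \ref{singular}.

$(4)\Rightarrow(3)$ for fully symmetric $\E$ with a Fatou norm. Theorem \ref{not fs} gives a nonzero trace which is not fully symmetric. It is singular by Lemma \ref{singular}.
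\end{proof}

\end{document}
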